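\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Rel}{\mathcal Rel}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wT}{\widetilde T}

\begin{document}

\title{Tannaka duality over sup-lattices, without a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubuc and Szyld proved a Tannaka recognition theorem for the category of relations of a topos, and conjectured one for general categories enriched in sup-lattices with an open and faithful functor. We prove such a theorem, and go beyond it for rigid monoidal categories. In the neutral case we give necessary and sufficient conditions for recognition, based on the fact that every Hopf algebra in sup-lattices has a normalized integral. Every such Hopf algebra, and every open localic groupoid, is recovered from its representations with duals. Finally, every bounded, Cauchy complete, rigid symmetric category enriched in sup-lattices is Tannakian: a fibre functor exists with no condition on dimensions.
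\end{abstract}

\maketitle

{\bf Introduction.} The Galois theory of atomic topoi \cite{JT}, \cite{D} can be read as a Tannaka theory over the category $Sup$ of sup-lattices. This was shown by Dubuc and Szyld in \cite{DS1}. A point of a topos $\E$ determines a functor $T:\Rel(\E)\to\Rel\subset Sup$ and a Hopf algebra $End^\vee(T)$, and the lifting of $T$ to comodules is an equivalence exactly when $\E$ is connected atomic \cite[Theorem 6.4]{DS1}. In \cite{Sz}, \cite{DS2} the point is replaced by an open surjection from a locale, and by the results of Pitts \cite{P} this gives a recognition theorem for distributive categories of relations. In all these cases the category comes from a topos, and the Tannakian statement is deduced from the Galois one. The paper \cite{DS2} closes with the conjecture that recognition holds for every bounded complete $Sup$-category with an open and faithful functor to modules. Here we work with general $Sup$-categories, and no Galois theorem is used.

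For Tannaka theory our references are Joyal-Street \cite{JS} and Deligne \cite{De}; the standard constructions are recalled in appendix \ref{app}. Sch\"appi \cite{Sc} gives sufficient conditions for recognition over a general base, by means of Beck's theorem (see also \cite{K} for a Tannaka type theorem for quantales). Our tool is averaging, as in the theory of coseparable coalgebras and separable functors \cite{La}, \cite{NVV}, \cite{BW}, whose formal arguments we adapt in section \ref{coint}. What is particular to $Sup$ is that for Hopf algebras averaging is always possible. The closest earlier result on this point is the classification by Lu, Yan and Zhu \cite{LYZ} of the Hopf algebras in finite sets and relations as bicrossed products of groups.

\vspace{1ex}

{\bf Contents.}

Let $B$ be an algebra in $Sup$ and $\V_0$ a category of $B$-modules with duals, closed under coproducts. A bounded $Sup$-category $\X$ with a $Sup$-functor $T$ into $\V_0$ determines a triangle
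$$
\xymatrix{\X\ar[rr]^{\wT}\ar[rd]_T&&Cmd_0(L)\ar[ld]^U\\&\V_0,}
\qquad L=End^\vee(T).
$$

We prove that \emph{if $T$ is open and faithful, or just split, then $\wT$ is fully faithful, and it is an equivalence if and only if $\X$ is $T$-complete} (Theorem \ref{A}). This settles the conjecture, with its terms understood as in \ref{cats} and \ref{defsplit}. The completeness condition is necessary, and the statement is false if openness is weakened to the preservation of infima (Remark \ref{weak}).

Openness is not necessary for recognition. In the neutral case we find the exact condition, and it does not involve $T$. \emph{For $\X$ rigid monoidal and $T$ any fibre functor into $Sup$, the lifting is fully faithful if and only if $\X(I,I)=2$ and the pairings $\X(X,I)\times\X(I,X)\to 2$ are nondegenerate} (Theorem \ref{B}). No symmetry is assumed. The theorem of \cite{DS1} is the case $\X=\Rel(\E)$ (Corollary \ref{topos}).

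Conversely, \emph{every Hopf algebra in $Sup$, and every open localic groupoid, is recovered from its comodules with duals} (Theorem \ref{C}). This covers all localic groups, including connected ones, which act trivially on every set.

Lastly, the fibre functor need not be given in advance. \emph{Every bounded, Cauchy complete, rigid symmetric $Sup$-category is the category of comodules with duals of a commutative Hopf algebroid} (Theorem \ref{Dthm}). This is the analogue over $Sup$ of Deligne's internal characterization \cite[7.1]{De}, and the hypothesis on dimensions has disappeared.

Unlike \cite{DS2}, we work over the category of sets, with classical logic. Outside the neutral rigid case, our necessary and sufficient conditions concern only the contexts for which $L$ is coseparable.

\section{Background and notation}\label{back}

\begin{para}\label{sup}{\bf Sup-lattices.}
Arrows of $Sup$ are called linear maps. The unit of $\ot$ is $2=\{0\le1\}$, and $\ell X$ is the free sup-lattice on a set $X$. We write $\top$ for a top element, and keep $1$ for units and identity maps. The linear forms $M\to2$ are the maps $m\mapsto[m\not\le n]$, $n\in M$, where brackets denote truth values. The largest one is $\omega(m)=[m\ne0]$.

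An element of a tensor product is the supremum of the pure tensors below it. Applying $\omega$ to the factors we see that, for $a,b\ne0$, we have $a\ot b\neq0$, and that $a\ot b\le a'\ot b'$ implies $a\le a'$ and $b\le b'$. Also, $w\le a\ot\top$ if and only if $(1\ot\omega)w\le a$. These facts will be used without mention. Two elements are \emph{disjoint} if their infimum is $0$.
\end{para}

\begin{lemma}\label{boxes}
Let $w_i\le y_i\ot z_i$, where the $y_i$ are pairwise disjoint and so are the $z_i$. If $0\ne a\ot b\le\bigvee_iw_i$, then $a\ot b\le w_i$ for some $i$.
\end{lemma}
\begin{proof}
Put $f(a,b)=0$ if $a\ot b$ is zero or lies below some $w_i$, and $f(a,b)=1$ otherwise. This map is monotone. If $0\neq a_k\ot b\le w_{i_k}$ for all $k$, then $b\le z_{i_k}$, so $i_k$ is independent of $k$, and $f(\bigvee a_k,b)=0$. With the symmetric argument, $f$ is bilinear. The linear form it induces vanishes on each $w_i$, hence on everything below their supremum.
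\end{proof}

\begin{para}\label{cats}{\bf $Sup$-categories.}
In a category enriched in $Sup$, a coproduct $\bigoplus X_i$ is characterized by injections $s_i$ and projections $p_i$ with $p_is_j=\delta_{ij}$ and $\bigvee s_ip_i=1$. Thus every $Sup$-functor preserves coproducts. The category is \emph{Cauchy complete} if it has small coproducts and its idempotents split. It is \emph{bounded} if there is a set $\G$ of objects such that every identity arrow is a supremum of arrows factoring through members of $\G$. Small categories are bounded. So is $\Rel(\E)$ for a Grothendieck topos $\E$, since $1=\bigvee f_if_i^{op}$ for every epimorphic family $(f_i)$.
\end{para}

\begin{para}\label{mods}{\bf Modules and comodules.}
Let $B$ be an algebra in $Sup$, not necessarily commutative. Modules are left modules, and $M^\vee=Hom_B(M,B)$ is a right module. For $\xi\in M^\vee$ and $n\in N$, we denote by $\xi\cdot n:M\to N$ the map $m\mapsto\xi(m)n$. The module $M$ \emph{has a dual} if $1_M=\bigvee_i\xi_i\cdot m_i$ for some family $(\xi_i,m_i)$, called a \emph{dual basis}. Equivalently, $M$ is a retract of a free module, so that every surjection onto $M$ splits.

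Let $\PP$ be the category of modules with duals. We fix a replete full subcategory $\V_0\subset\PP$ closed under coproducts. For $B=2$, the objects of $\PP$ are the completely distributive lattices \cite{RW}, and the choice made in \cite{DS1} is $\V_0=\Rel$, the lattices $\ell X$. For a locale $B$, the choice made in \cite{DS2} is $\V_0=\Rel(shB)$.

A \emph{cogebroid} is a $B$-bimodule $L$ with coassociative and counital bimodule maps $\Delta:L\to L\ot_BL$, $\eps:L\to B$. A comodule is a module with a coaction $\rho:M\to L\ot_BM$. We write $Cmd_0(L)$ and $Cmd_d(L)$ for the categories of comodules with underlying module in $\V_0$ and in $\PP$, and $U$ for the forgetful functors.

The \emph{coefficients} of a comodule $M$ are the elements $c(m,\xi)=(1\ot\xi)\rho(m)$ of $L$. Each map $c(-,\xi):M\to L$ is a comodule morphism, and if $M$ has a dual basis then $\rho(m)=\bigvee_ic(m,\xi_i)\ot m_i$. A family of comodules \emph{covers} a subset of $L$ if each element of the subset is a supremum of their coefficients.
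\end{para}

\begin{para}\label{context}{\bf Contexts.}
A \emph{context} is a bounded $Sup$-category $\X$ with a $Sup$-functor $T:\X\to\V_0$. The coend $L=End^\vee(T)$ exists (see \ref{coend}). It is generated by symbols $[x,\xi]$, for $x\in TX$, $\xi\in(TX)^\vee$, linear in each variable, with the relations $[Tf(x),\eta]=[x,\eta\circ Tf]$. It is a cogebroid, and $T$ lifts to $\wT:\X\to Cmd_0(L)$, by the formulas
$$
b[x,\xi]b'=[bx,\xi b'],\qquad \eps[x,\xi]=\xi(x),
$$
$$
\Delta[x,\xi]=\bigvee\nolimits_i[x,\xi_i]\ot[x_i,\xi],\qquad
\rho(x)=\bigvee\nolimits_i[x,\xi_i]\ot x_i ,
$$
where $(\xi_i,x_i)$ is a dual basis of $TX$. The coefficients of $\wT X$ are the elements $[x,\xi]$.
\end{para}

\begin{definition}\label{defsplit}
Consider families of linear maps $r:Hom_B(TX,TY)\to\X(X,Y)$ which are natural, that is, $r(Tg\circ u\circ Tf)=g\circ r(u)\circ f$.

1) $T$ is \emph{split} if there is such a family with $r(Tf)=f$ for all $f$.

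2) $T$ is \emph{open} if there is such a family with each $r$ left adjoint to $T$.

3) $\X$ is \emph{$T$-complete} if it has small coproducts, and every idempotent whose image under $T$ splits in $\V_0$ splits in $\X$.
\end{definition}

Thus $T$ is open and faithful exactly when it is split by a family with $T(ru)\ge u$ for all $u$. When $T=\Rel(F)$ for an inverse image functor $F$, condition 2) says that the geometric morphism is open. A Cauchy complete category is $T$-complete, and for $\V_0=\PP$ the two notions agree.

\section{Preliminaries on cointegrals}\label{coint}

\begin{definition}
A \emph{cointegral} on a cogebroid $L$ is a bimodule map $\sigma:L\ot_BL\to B$ such that
$$
\sigma\Delta=\eps,\qquad(1\ot\sigma)(\Delta\ot1)=(\sigma\ot1)(1\ot\Delta).
$$
We denote the last map by $\mu:L\ot_BL\to L$. We call $L$ \emph{coseparable} if it has a cointegral, and \emph{open} if it has one with $\sigma\ge\eps\ot\eps$.
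\end{definition}

Coassociativity gives $\mu\Delta=1$ and $\Delta\mu=(1\ot\sigma\ot1)(\Delta\ot\Delta)$. Therefore:

\begin{para}\label{adj}
\emph{If $\sigma\ge\eps\ot\eps$, then $\mu$ is left adjoint to $\Delta$, and $\mu$ is associative.} The second assertion follows by taking left adjoints in the coassociativity equation.
\end{para}

\begin{para}\label{groupoid}{\bf Open groupoids.}
Let $L$ and $B$ be the frames of arrows and of objects of a localic groupoid with open source and target maps. Then $L$ is an open cogebroid. In fact, the composition is an open surjection, so $\Delta$ has a left adjoint $\mu$, which is a bimodule map with $\mu\Delta=1$. The associativity square of a groupoid is a pullback. The Beck-Chevalley condition for open maps \cite[Chapter V]{JT} then gives
$$\Delta\mu=(1\ot\mu)(\Delta\ot1)=(\mu\ot1)(1\ot\Delta).$$
Applying $1\ot\eps$ and $\eps\ot1$ shows that $\sigma=\eps\mu$ is a cointegral, and $\Delta\mu\ge1$ gives $\sigma\ge\eps\ot\eps$. Here $\mu$ is the multiplication of the groupoid quantale of \cite{PR}.
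\end{para}

Given a cointegral, comodules $M$, $N$ and a module map $u:M\to N$, put
$$
\Phi_N=(\sigma\ot1)(1\ot\rho):L\ot_BN\to N,\qquad \bar u=\Phi_N(1\ot u)\rho:M\to N.
$$
We regard $L\ot_BN$ as a comodule by $\Delta\ot1$.

\begin{proposition}\label{average}
$\Phi_N$ is a comodule morphism, natural in $N$, and $\Phi_N\rho=1$. The map $\bar u$ is a comodule morphism and depends linearly on $u$. For comodule morphisms $f,g$ we have $\bar f=f$ and $\overline{guf}=g\bar uf$. If $\sigma\ge\eps\ot\eps$, then $\bar u\ge u$.
\end{proposition}
\begin{proof}
Naturality is clear, $\Phi_N\rho=(\sigma\Delta\ot1)\rho=1$, and
$$
\rho\,\Phi_N=(\sigma\ot1\ot1)(1\ot\Delta\ot1)(1\ot\rho)
=(1\ot\sigma\ot1)(\Delta\ot\rho)=(1\ot\Phi_N)(\Delta\ot1).
$$
The map $(1\ot u)\rho$ is a comodule morphism, and it equals $\rho u$ when $u$ is one. The equations follow. Replacing $\sigma$ by $\eps\ot\eps$ in the definition of $\bar u$ yields $u$, which gives the inequality.
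\end{proof}

\begin{proposition}\label{retract}
Let $L$ be coseparable and $M\in Cmd_d(L)$. If a set of comodules $D_j$ covers the coefficients of $M$, then $M$ is a retract of a coproduct of copies of the $D_j$. In particular $Cmd_0(L)$ is bounded.
\end{proposition}
\begin{proof}
Take one copy of $D_j$ for each $\xi\in D_j^\vee$ and $m\in M$, and map it to $M$ by $d\mapsto\Phi_M(c(d,\xi)\ot m)$. We get a comodule morphism $p$ from the coproduct to $M$. It is onto, since $m=\bigvee_i\Phi_M(c(m,\xi_i)\ot m_i)$. Let $s$ be a module section of $p$. Then $p\bar s=\overline{ps}=1$. For the last assertion, $L$ is a set, so some set of objects of $Cmd_0(L)$ covers the coefficients of all of them.
\end{proof}

\begin{proposition}\label{splitcoint}
Let $(\X,T)$ be a context split by $r$. Then
$$
\sigma([x,\xi]\ot[y,\eta])=\eta(Tf(x)),\qquad\text{where } f=r(\xi\cdot y),
$$
is a cointegral on $End^\vee(T)$, and $\wT$ is fully faithful. If $T(ru)\ge u$ for all $u$, then $\sigma\ge\eps\ot\eps$.
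\end{proposition}
\begin{proof}
The formula is linear in its four variables, and it respects the relations of both coends because $r$ is natural. It is balanced because $(\xi b)\cdot y=\xi\cdot(by)$, and it is visibly a bimodule map. From $r(\bigvee\xi_i\cdot x_i)=r(1)=1$ we get $\sigma\Delta=\eps$. On $[x,\xi]\ot[y,\eta]$ the maps $(1\ot\sigma)(\Delta\ot1)$ and $(\sigma\ot1)(1\ot\Delta)$ take the values $[x,\eta\circ Tf]$ and $[Tf(x),\eta]$, which are equal. If $Tf\ge\xi\cdot y$, then $\eta(Tf(x))\ge\xi(x)\eta(y)$.

With the same notation, $\Phi_{\wT Y}([x,\xi]\ot y)=Tf(x)$. Hence, for $u:TX\to TY$,
$$
\bar u(x)=\bigvee\nolimits_iT\big(r(\xi_i\cdot u(x_i))\big)(x)=T(ru)(x).
$$
If $u$ is a comodule morphism, then $u=\bar u=T(ru)$. So $\wT$ is full, and it is faithful because $rT=1$.
\end{proof}

\section{On Hopf algebras in $Sup$}\label{hopf}

In this section $B=2$ and $H$ is any Hopf algebra in $Sup$, not necessarily commutative. We write $\Delta h=h_1\ot h_2$, a supremum being understood. As in every symmetric monoidal category, the antipode $S$ preserves $1$ and $\eps$ and reverses products and coproducts. We do not assume that it is invertible. Put
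$$
E=(1\ot\omega)\Delta,\qquad R=\{z\in H:\Delta z\le z\ot\top\},
$$
$$
E'=(\omega\ot1)\Delta,\qquad R'=\{y\in H:\Delta y\le\top\ot y\}.
$$

\begin{lemma}\label{R}
$E$ is a linear closure operator with image $R$, and $(1\ot E)\Delta=\Delta E$. The set $R$ is closed under infima and products, $1$ is an atom of $R$, and $\eps(z)=1$ for every nonzero $z\in R$. The symmetric statements hold for $E'$ and $R'$. Moreover $S(R)\subset R'$ and $S(R')\subset R$.
\end{lemma}
\begin{proof}
The equation is coassociativity. We have $E\ge1$ since $\omega\ge\eps$, and $E^2=(1\ot\omega E)\Delta\le E$ since $\omega$ is the largest form. The condition defining $R$ is $Ez\le z$. So $R$ is the set of closed elements, and it is closed under infima. It contains $1$ and is closed under products because $\Delta$ is an algebra morphism. For $z\in R$ we have $z=\eps(z_1)z_2\le\eps(z)\top$, so $z\neq0$ implies $\eps(z)=1$.

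Let $q\in R$ with $0\ne q\le1$. A nonzero $a\ot b\le\Delta q$ has $a\le q$, and $b\le1$ because $\Delta q\le1\ot1$. Then $1=q_1S(q_2)\le q$, so $1$ is an atom. The last assertion holds because $S$ reverses coproducts.
\end{proof}

Let $\Gamma$ be the group of invertible elements of the monoid $R$. For $z\in\Gamma$ put $z^\dagger=S(z^{-1})$, an invertible element of $R'$.

\begin{proposition}\label{Gamma} ${}$

1) If $0\ne a\ot b\le\Delta\top$, then $a\le z^\dagger$ and $b\le z$ for some $z\in\Gamma$.

2) $h=\bigvee_{z\in\Gamma}(h\wedge z)$ for every $h\in H$.

3) $S^2z=z$ for $z\in\Gamma$. The elements $z\in\Gamma$ are pairwise disjoint, and so are the $z^\dagger$.
\end{proposition}
\begin{proof}
1) Let $y=E'a$, $z=Eb$. Since $(E'\ot E)\Delta\top=\Delta E'E\top=\Delta\top$, we have $y\ot z\le\Delta\top$. The antipode equations give $S(y)z\le1$ and $yS(z)\le1$. These elements lie in $R$ and $R'$ respectively, and they have counit $1$. By \ref{R} both are equal to $1$. Applying $S$ to the second, $S^2(z)S(y)=1$. So $S(y)$ has a left and a right inverse in $R$. Hence $z=S^2z$ belongs to $\Gamma$, and $y=S(z)^{-1}=z^\dagger$.

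2) By the counit equation, $h$ is the supremum of the elements $b$ such that $a\ot b\le\Delta h$ for some $a$ with $\eps(a)=1$. Apply 1).

3) Multiplication by $z\in\Gamma$ is an order automorphism of $R$, so $z$ is an atom of $R$. As $R$ is closed under infima, distinct elements of $\Gamma$ are disjoint. The argument of 2), with $h=z$, shows that $z$ meets one of the elements produced in 1), so it is one of them, and $S^2z=z$. It follows that $z\mapsto z^\dagger$ is injective. The $z^\dagger$ are atoms of $R'$, hence pairwise disjoint.
\end{proof}

\begin{proposition}\label{integral}
The map $\pi(h)=h\wedge1$ is linear. The form $\phi=\omega\pi$ is a normalized integral:
$$\phi(1)=1,\qquad h_1\phi(h_2)=\phi(h)1=\phi(h_1)h_2.$$
\end{proposition}
\begin{proof}
Let $z\in\Gamma$, $z\ne1$. A nonzero $a\ot b\le\Delta z$ has $a\le z$, so $a\not\le1=1^\dagger$. By \ref{Gamma}, 1),
\begin{equation}\label{off}
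\Delta z\le\bigvee\nolimits_{t\in\Gamma,\,t\ne1}t^\dagger\ot t .
\end{equation}
Let $m=\bigvee_{z\ne1}z$. We claim that $\pi(q\vee m)=q$ for $q\le1$. Put $p=\pi(q\vee m)\geq q$. A nonzero $a\ot b\le\Delta p$ has $b\le1$, and it lies below $\Delta q\vee\bigvee_{t\ne1}t^\dagger\ot t$, where $\Delta q\le1^\dagger\ot1$. By Lemma \ref{boxes} it lies below $\Delta q$. Thus $\Delta p\le\Delta q$, and applying the counit, $p\le q$.

Now $h\le\pi(h)\vee m$ by \ref{Gamma}, 2). For any family $(h^i)$ we get
$$\pi\Big(\bigvee h^i\Big)\le\pi\Big(\bigvee\pi(h^i)\vee m\Big)=\bigvee\pi(h^i),$$
so $\pi$ is linear.

By linearity it is enough to check the equations for $0\neq h\le z\in\Gamma$. If $z\ne1$, all three terms vanish, by \eqref{off} and by $\Delta z\le z\ot\top$. If $z=1$, then $\Delta h\le1\ot1$, so the outer terms are $Eh$ and $E'h$. They are nonzero elements of $R$ and $R'$ below $1$, hence equal to $1$.
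\end{proof}

\begin{theorem}\label{maschke}
Every Hopf algebra in $Sup$ is coseparable, with cointegral $\sigma(x\ot y)=\phi(xS(y))$.
\end{theorem}
\begin{proof}
We have $\sigma\Delta h=\phi(\eps(h)1)=\eps(h)$. Using $\phi(h)1=h_1\phi(h_2)$ for elements $h=xS(y)$,
$$
\phi(xS(y_1))\,y_2=x_1S(y_2)\,\phi(x_2S(y_1))\,y_3=x_1\,\phi(x_2S(y)).\qedhere
$$
\end{proof}

\begin{theorem}\label{structure}
$Q=\{h\in H:h\le1\}$ is a Hopf subalgebra, and it is a localic group. Multiplication $Q\ot\ell\Gamma\to H$ is an isomorphism of sup-lattices, and $S^2=1$. Moreover, $H$ is open as a cogebroid if and only if it is a localic group.
\end{theorem}
\begin{proof}
Since $\pi$ retracts $H$ onto $Q$, the lattice $Q\ot Q$ embeds in $H\ot H$, as the set of elements below $1\ot1$. So $Q$ is a Hopf subalgebra.

Let $h\in Q$, and let $a\ot b\le\Delta h$ with $\eps(b)=1$. Such elements $a$ have supremum $h$. The linear map $x\ot y\mapsto xS(y_1)\ot y_2$ sends $\Delta h$ to $1\ot h$. So for $0\neq c\ot d\le\Delta b$ we have $aS(c)\ot d\le1\ot h$, that is, either $aS(c)=0$ or $d\le h$. Also $aS(c)\le a\le h$. Therefore $a=aS(b_1)b_2\le h^2$, and $h\le h^2$. For $h,k\in Q$ we obtain $h\wedge k\le(h\wedge k)^2\le hk\le h\wedge k$. Hence $Q$ is a locale, so a localic group, and $S^2=1$ on $Q$.

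The map $Q\ot\ell\Gamma=Q^\Gamma\to H$ sends $(q_z)$ to $\bigvee q_zz$. Its inverse is $h\mapsto(\pi(hz^{-1}))_z$. Indeed $\pi(hz^{-1})z=h\wedge z$, so one composite is the identity by \ref{Gamma}, 2). The other is the identity because $\pi$ is linear and vanishes on $\Gamma\setminus\{1\}$. The algebra morphism $S^2$ fixes $Q$ and $\Gamma$, so it is the identity.

If $H$ is a localic group, then $\phi=\omega\ge\eps$, so the cointegral of \ref{maschke} dominates $\eps\ot\eps$. If $H$ is open, $\Delta$ is a right adjoint, so $\Delta\top=\top\ot\top$. By \ref{Gamma}, 1) and 3), $\Gamma$ is then trivial, and $H=Q$.
\end{proof}

\section{The isomorphism $End^\vee(U)\cong L$}\label{rec}

Let $L$ be a coseparable cogebroid. By \ref{retract}, $U:Cmd_0(L)\to\V_0$ is a context. Put $\widehat L=End^\vee(U)$. There is a morphism of cogebroids
$$\kappa:\widehat L\to L,\qquad\kappa[m,\xi]=c(m,\xi).$$

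\begin{proposition}\label{onto}
If $Cmd_0(L)$ covers $L$, then $\kappa$ is an isomorphism.
\end{proposition}
\begin{proof}
The hypothesis says that $\kappa$ is onto. By \ref{average}, $U$ is split by $u\mapsto\bar u$. Let $\hat\sigma$ be the cointegral on $\widehat L$ given by \ref{splitcoint}. Then
$$
\hat\sigma([m,\xi]\ot[n,\eta])=\eta\big(\overline{\xi\cdot n}(m)\big)=\eta\,\Phi_N(c(m,\xi)\ot n)=\sigma(c(m,\xi)\ot c(n,\eta)),
$$
so $\hat\sigma=\sigma(\kappa\ot\kappa)$. The associated map $\hat\mu$ has the two expressions
$$\hat\mu(x\ot y)=x_1\,\sigma(\kappa x_2\ot\kappa y)=\sigma(\kappa x\ot\kappa y_1)\,y_2 .$$
By the first it depends on $y$ only through $\kappa y$, and by the second it depends on $x$ only through $\kappa x$. As $\kappa$ is onto, there is a linear $\nu:L\ot_BL\to\widehat L$ with $\hat\mu=\nu(\kappa\ot\kappa)$. Then $\nu\Delta\kappa=\hat\mu\Delta=1$, and $\kappa$ is injective.
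\end{proof}

\begin{proposition}\label{coveropen}
If $L$ is open, it is covered by a single comodule with a dual.
\end{proposition}
\begin{proof}
Write $a\diamond b=\mu(a\ot b)$ and $x/z=\bigvee\{a:a\diamond z\le x\}$. By \ref{adj}, $\diamond$ is associative, and
$$a\le x/z\iff a\diamond z\le x\iff a\ot z\le\Delta x .$$
We claim that
\begin{equation}\label{matrix}
\Delta(x/z)=\bigvee\nolimits_{y\in L}(x/y)\ot(y/z).
\end{equation}
The inequality $\ge$ holds because $(x/y)\diamond(y/z)\diamond z\le x$. Conversely, if $a\ot b\le\Delta(x/z)$, then $a\diamond b\diamond z\le x$. So for $y=b\diamond z$ we have $a\le x/y$ and $b\le y/z$.

Let $W$ be the free module with basis $(v_x)_{x\in L}$ and coordinate forms $\xi_x$. Define a module map $\theta:W\to L\ot_BW$ by $\theta(v_x)=\bigvee_z(x/z)\ot v_z$, and let $e=(\eps\ot1)\theta$. Equation \eqref{matrix} says that $(\Delta\ot1)\theta=(1\ot\theta)\theta$. Applying counits we get
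$$\theta=\theta e=(1\ot e)\theta,\qquad e^2=e.$$
Split $e$ as $W\xrightarrow{p}D\xrightarrow{s}W$. Then $D$ has a dual, and these equations show that $\rho=(1\ot p)\theta s$ is a coaction with $(1\ot s)\rho p=\theta$. Thus $x/z=c(pv_x,\xi_zs)$. Finally, $\Delta x=\bigvee_z(x/z)\ot z$, so
$$x=\bigvee\nolimits_z(x/z)\,\eps(z)=\bigvee\nolimits_z c\big(pv_x,(\xi_zs)\eps(z)\big).\qedhere$$
\end{proof}

\begin{proposition}\label{coverhopf}
Every Hopf algebra $H$ in $Sup$ is covered by a single comodule with a dual.
\end{proposition}
\begin{proof}
By \ref{structure} and \ref{coveropen}, $Q$ is covered by a $Q$-comodule $D$ with a dual, which we regard as an $H$-comodule. By \ref{R}, $E$ is an idempotent endomorphism of the comodule $H$, so its image $R$ is a comodule, and $z=c(z,\eps)$ for $z\in R$. If $h\in R$ and $z\in\Gamma$, then $h\wedge z$ is $0$ or $z$. By \ref{Gamma}, 2) and \ref{structure} it follows that $R\cong\ell\Gamma$, so $R$ has a dual. A product of coefficients is a coefficient of the tensor product. Hence $D\ot R$ covers the elements $qz$, for $q\in Q$, $z\in\Gamma$, and these generate $H$.
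\end{proof}

\section{The Tannakian contexts of a rigid category}\label{rigid}

In this section $B$ is commutative and $\X$ is a bounded \emph{rigid} $Sup$-category: it is monoidal, with unit $I$ and a tensor product bilinear on arrows, and all objects have left and right duals. We write $coev:I\to X\ot X^*$ and $ev:X^*\ot X\to I$ for one of the dualities. A \emph{fibre functor over $B$} is a strong monoidal $Sup$-functor from $\X$ to $B$-modules. Its values have duals. We do not require it to be faithful.

\begin{lemma}\label{psi}
Let $T$ be a fibre functor. Suppose there are linear maps $\psi:TZ\to\X(I,Z)$, natural in $Z$, with $\psi(Tf(1))=f$ for all $f:I\to Z$. Then $T$ is split.
\end{lemma}
\begin{proof}
Duality gives isomorphisms $\X(X,Y)\cong\X(I,Y\ot X^*)$ and $Hom_B(TX,TY)\cong T(Y\ot X^*)$, natural in $X$ and $Y$. Under them the action of $T$ on arrows becomes $f\mapsto Tf(1)$. Take for $r$ the map $\psi$ at $Z=Y\ot X^*$.
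\end{proof}

\begin{definition}
$\X$ is \emph{nondegenerate} if $\X(I,I)=\{0,1\}$ with $0\neq1$, and for every $X$ the composition $\X(X,I)\times\X(I,X)\to\X(I,I)=2$ separates the elements of each of the two factors.
\end{definition}

\begin{proposition}\label{nondeg} ${}$

1) If $\X$ is nondegenerate, every fibre functor over any $B\ne0$ is split.

2) If $\X$ has a split fibre functor over $2$, it is nondegenerate.
\end{proposition}
\begin{proof}
1) Every linear form on $\X(Z,I)$ is $\alpha\mapsto\alpha f$ for a unique $f:I\to Z$. Uniqueness is part of the hypothesis. For existence, let the form be $[\alpha\not\le\beta]$, and take $f=\bigvee\{g:\beta g=0\}$. Then $\alpha f=0$ if and only if $\alpha\vee\beta$ and $\beta$ have the same composite with every $g$, that is, if and only if $\alpha\le\beta$.

For $v\in TZ$, define $\psi(v)$ by
$$\alpha\circ\psi(v)=\omega(T\alpha(v))\qquad\text{for all }\alpha:Z\to I,$$
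where $\omega:B\to2$. By uniqueness $\psi$ is linear and natural. Since $\omega(1)=1$, we have $\psi(Tf(1))=f$. Apply \ref{psi}.

2) As $T$ is faithful, $T$ and $r$ are inverse bijections between $\X(I,I)$ and $Hom(2,2)=2$. If $f\ne g$ in $\X(I,X)$, choose a form $\xi$ on $TX$ with $\xi\circ Tf\ne\xi\circ Tg$. Then $r(\xi)f=r(\xi\circ Tf)\ne r(\xi\circ Tg)=r(\xi)g$. If $\alpha\ne\beta$ in $\X(X,I)$, choose $v:2\to TX$ with $T\alpha\circ v\ne T\beta\circ v$. In the same way $\alpha\,r(v)\ne\beta\,r(v)$.
\end{proof}

\begin{para}\label{construction}{\bf The construction of a fibre functor.}
Assume now that $\X$ is symmetric. We adjoin a generic dual basis to each generating object, in the spirit of the splitting algebras of \cite[\S7]{De} and of the localic cover of \cite{JT}. The quotient taken below is an instance of the ``universal construction'' of \cite{BHMV}. No obstruction appears because there are infinitely many generators, all of square zero.

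Let $\G$ be as in \ref{cats}, and let $J=\G\times\mathbb N$. For $j=(C,n)\in J$ put $X_{(j,+)}=C$ and $X_{(j,-)}=C^*$. For a finite set $K\subset J\times\{+,-\}$ put $X_K=\bigotimes_{k\in K}X_k$. If $K$ and $K'$ are disjoint, coherence identifies $X_K\ot X_{K'}$ with $X_{K\cup K'}$. Define a $Sup$-functor $A:\X\to Sup$ by
$$A(Y)=\bigoplus\nolimits_K\X(X_K,Y).$$
For $f:X_K\to Y$ and $g:X_{K'}\to Z$, define $f*g\in A(Y\ot Z)$ to be $f\ot g$, in the summand $K\cup K'$, if $K\cap K'=\emptyset$, and $0$ otherwise. Extended bilinearly, this product makes $A$ lax symmetric monoidal. Its unit is $1_I$, in the summand $\emptyset$.

If $K=J_0\times\{+,-\}$ with $J_0\subset J$, let $\gamma_K:I\to X_K$ be the tensor product of the coevaluations indexed by $J_0$. For all other $K$ let $\gamma_K=0$. Define natural linear maps
$$\psi:A(Y)\to\X(I,Y),\qquad\psi(f)=f\gamma_K\quad\text{for }f:X_K\to Y.$$
For $u,v\in A(Y)$, write $u\sim v$ if $\psi(u*w)=\psi(v*w)$ for all $Z$ and all $w\in A(Z)$. This equivalence relation is compatible with suprema. It is compatible with the maps $A(g)$ by naturality, and with $*$ by associativity and symmetry. So $TY=A(Y)/\!\sim$ is again a lax symmetric monoidal $Sup$-functor. Consequently $B=TI$ is a commutative algebra, $T$ takes values in $B$-modules, and $*$ induces maps
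\begin{equation}\label{lax}
TX\ot_BTY\to T(X\ot Y).
\end{equation}
Taking for $w$ the unit, we see that $\psi$ passes to $T$. Clearly $\psi(Tf(1))=f$ for $f:I\to Y$.
\end{para}

\begin{theorem}\label{existence}
Every bounded rigid symmetric $Sup$-category has a split symmetric fibre functor over some commutative algebra $B$.
\end{theorem}
\begin{proof}
By \ref{psi}, it only remains to show that the maps \eqref{lax} are bijective.

Fix $C\in\G$. For $j=(C,n)$, let $x_n\in A(C)$ and $\xi_n\in A(C^*)$ be the identity arrows in the summands $\{(j,+)\}$ and $\{(j,-)\}$. Take $w:X_K\to Z$. If $K$ contains $(j,+)$ or $(j,-)$, then $x_n*\xi_n*w=0$. If it contains neither, then $\psi(x_n*\xi_n*w)=coev\ot\psi(w)$. Since $K$ is finite, the second case occurs for some $n$. Hence
$$\psi\Big(\bigvee\nolimits_nx_n*\xi_n*w\Big)=coev\ot\psi(w)=\psi\big(A(coev)(1)*w\big).$$
By linearity this holds for all $w\in A(Z)$. So $T(coev)(1)=\bigvee_nx_n*\xi_n$ in $T(C\ot C^*)$.

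For an arbitrary $X$, write $1_X=\bigvee g_af_a$ with $f_a:X\to C_a$, $g_a:C_a\to X$, $C_a\in\G$. Then $coev_X=\bigvee(g_a\ot f_a^*)\,coev_{C_a}$. So there are again elements $x_i\in TX$, $\xi_i\in T(X^*)$ with $T(coev_X)(1)=\bigvee_ix_i*\xi_i$. Define
$$\lambda:T(X\ot Y)\to TX\ot_BTY,\qquad\lambda(v)=\bigvee\nolimits_ix_i\ot T(ev\ot1)(\xi_i*v).$$
By the triangular equation,
$$\bigvee\nolimits_ix_i*T(ev\ot1)(\xi_i*v)=T\big((1\ot ev\ot1)(coev\ot1\ot1)\big)(v)=v,$$
so $\lambda$ is a section of \eqref{lax}. For $Y=I$ this equation reads $x=\bigvee b_ix_i$, where $b_i=T(ev)(\xi_i*x)\in B$. Therefore $\lambda(x*y)=\bigvee x_i\ot b_iy=x\ot y$, and $\lambda$ is inverse to \eqref{lax}.
\end{proof}

One cannot in general take for $B$ a locale, since $\X(I,I)$ embeds in $B$ and may have nilpotent elements.

\section{The main theorems}\label{main}

\begin{theorem}\label{A}
Let $B$ be any algebra in $Sup$, let $T:\X\to\V_0$ be a context, and let $L=End^\vee(T)$.

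1) $T$ is split if and only if $\wT$ is fully faithful and $L$ is coseparable.

2) $T$ is open and faithful if and only if $\wT$ is fully faithful and $L$ is open.

3) If $T$ is split, in particular if it is open and faithful, then $\wT:\X\to Cmd_0(L)$ is an equivalence if and only if $\X$ is $T$-complete.
\end{theorem}
\begin{proof}
The direct implications in 1) and 2) are \ref{splitcoint}. For the converses, define $r$ by $T(ru)=\bar u$ and use \ref{average}.

3) The category $Cmd_0(L)$ has coproducts. If an idempotent comodule morphism splits in $\V_0$ as $sp$, with $ps=1$, then $(1\ot p)\rho s$ is a coaction for which $s$ and $p$ are comodule morphisms. So $T$-completeness is necessary.

Conversely, assume it, and let $M\in Cmd_0(L)$. A set of comodules $\wT X$ covers $L$. By \ref{retract}, $M$ is a retract of some $\bigoplus\wT X_j=\wT(\bigoplus X_j)$. By 1), the corresponding idempotent is $\wT e$ for an idempotent $e$ of $\X$. Since $Te$ splits in $\V_0$, $e$ splits through some $Y$, and $M\cong\wT Y$.
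\end{proof}

\begin{remark}\label{weak}
It is not enough that $T$ be faithful and preserve all infima of arrows. Let $\E$ be the topos of maps of sets $X_0\to X_1$, let $B=2\times2$, and let $T:\Rel(\E)\to\Rel(shB)$ be induced by $(X_0\to X_1)\mapsto(X_0,X_1)$. It has both properties. Put $g=[1,1_B]\in L$, a coefficient of $T1=B$. Multiplication by $b\in B$ is a comodule endomorphism of $T1$ exactly when $bg=gb$. This holds for the element $b$ given by the nontrivial subobject of $1$. If $b'$ is its complement, then $b'gb=0=bgb'$, so $b'g=b'gb'=gb'$. But $b'$ does not come from $\E$. Hence $\wT$ is not full.
\end{remark}

\begin{theorem}\label{B}
Let $\X$ be a bounded rigid $Sup$-category, let $T:\X\to\V_0\subset Sup$ be a fibre functor over $2$, and let $H=End^\vee(T)$. The following are equivalent:

i) $\wT$ is fully faithful;\quad ii) $T$ is split;\quad iii) $\X$ is nondegenerate.

\noindent The lifting $\wT:\X\to Cmd_0(H)$ is an equivalence if and only if $\X$ is nondegenerate and $T$-complete. When i)--iii) hold, $H$ is a localic group if and only if $T$ is open.
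\end{theorem}
\begin{proof}
$H$ is a Hopf algebra (\ref{tannaka}), so it is coseparable by \ref{maschke}. Thus i) and ii) are equivalent by \ref{A}, 1), and ii) and iii) by \ref{nondeg}. The second assertion follows from \ref{A}, 3), and the third from \ref{A}, 2) and \ref{structure}.
\end{proof}

For instance, let $\Gamma$ be a nontrivial group. Sets graded by $\Gamma$, with the relations that preserve degrees, satisfy the recognition theorem with $H=\ell\Gamma$, although their forgetful functor is not open. Note also that, by \ref{nondeg} and \ref{A}, if $\X$ is nondegenerate and Cauchy complete then \emph{every} fibre functor, over any $B\neq0$, lifts to an equivalence with $Cmd_d(L)$. This corresponds to \cite[1.12]{De}.

\begin{corollary}[{\cite[Theorem 6.4]{DS1}}]\label{topos}
Let $F$ be the inverse image of a point of a Grothendieck topos $\E$, and let $T=\Rel(F):\Rel(\E)\to\Rel$. Then $\wT$ is an equivalence if and only if $\E$ is connected atomic.
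\end{corollary}
\begin{proof}
In $\Rel(\E)$ the pairing sends two subobjects of $X$ to the support of their intersection. So nondegeneracy means that $Sub(1)=2$ and that a subobject is determined by its negation, that is, that $\E$ is two-valued and Boolean. Connected atomic topoi have these properties. Conversely, they imply that $F$ sends nonzero objects to nonempty sets, so it embeds each $Sub(X)$ as a complete Boolean subalgebra of $\ell(FX)$. Hence $Sub(X)$ is atomic, $\E$ is connected atomic, and $T$ is faithful.

It remains to see that $\Rel(\E)$ is $T$-complete when $T$ is faithful. It has coproducts. Let $e$ be idempotent, with $Te=sp$ and $ps=1_Y$ in $\Rel$. The sets $C_y=\{x:(y,x)\in s,\ (x,y)\in p\}$ are inhabited, and $(y,x)\in s$, $(x,y')\in p$ imply $y=y'$. For $k=e\wedge e^{op}$ it follows that $Tk=\bigcup_yC_y\times C_y$, $T(eke)=Te$ and $T(kek)=Tk$. So $eke=e$ and $kek=k$. Being a partial equivalence relation in a topos, $k$ splits, say $k=ab$ with $ba=1$. Then $e=(ea)(be)$ and $(be)(ea)=b\,kek\,a=1$.
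\end{proof}

The last paragraph is valid in the internal logic of $shB$, for any locale $B$. Thus Theorem \ref{A} also contains the recognition theorem of \cite{DS2} for topoi over sets.

\begin{theorem}\label{C}
Let $L$ be a Hopf algebra in $Sup$, or an open cogebroid, for example an open localic groupoid. For $U:Cmd_d(L)\to\PP$, the map $\kappa:End^\vee(U)\to L$ is an isomorphism. Consequently $L\mapsto(Cmd_d(L),U)$ gives bijections, up to isomorphism and equivalence, between:

1) open cogebroids over $B$, and bounded Cauchy complete $Sup$-categories with an open and faithful $Sup$-functor to $\PP$;

2) Hopf algebras in $Sup$, and bounded Cauchy complete nondegenerate rigid $Sup$-categories with a fibre functor over $2$.

\noindent In 2), the localic groups correspond to the open fibre functors.
\end{theorem}
\begin{proof}
The isomorphism follows from \ref{onto}, \ref{coveropen} and \ref{coverhopf}. It respects products when these are present (\ref{tannaka}). The category $Cmd_d(L)$ is Cauchy complete, it is bounded by \ref{retract}, and $U$ is split by \ref{average}. In case 1), $U$ is open by \ref{average}. In case 2), the category is rigid because $S$ is invertible (\ref{structure}), and it is nondegenerate by \ref{nondeg}. Theorems \ref{A} and \ref{B} show that every pair of the stated kind arises in this way, from $L=End^\vee(T)$.
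\end{proof}

Here $\PP$ cannot be replaced by $\Rel$. The localic group $\mathbb R$ acts trivially on every set, so its discrete comodules only recover the trivial group.

\begin{theorem}\label{Dthm}
For a symmetric monoidal $Sup$-category $\X$ the following are equivalent:

i) $\X$ is bounded, rigid and Cauchy complete;

ii) $\X$ is equivalent, as a symmetric monoidal $Sup$-category, to $Cmd_d(L)$ for some coseparable commutative Hopf algebroid $(B,L)$ in $Sup$.
\end{theorem}
\begin{proof}
Assume i), and let $T$ be the fibre functor of \ref{existence}. Then $L=End^\vee(T)$ is a commutative Hopf algebroid and $\wT$ is symmetric monoidal (\ref{tannaka}). By \ref{A} with $\V_0=\PP$, $L$ is coseparable and $\wT$ is an equivalence. Conversely, $Cmd_d(L)$ is Cauchy complete, bounded by \ref{retract}, and rigid by \ref{tannaka}.
\end{proof}

\appendix

\section{The coend of a context}\label{app}

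\begin{para}\label{coend}{\bf Existence.}
Call \emph{cone} a family of bilinear maps $\lambda:TX\times(TX)^\vee\to V$, with $V\in Sup$, such that $\lambda(Tf(x),\eta)=\lambda(x,\eta\circ Tf)$. If $1_X=\bigvee g_af_a$, with $f_a:X\to C_a$, $g_a:C_a\to X$ and $C_a\in\G$, then
$$\lambda(x,\xi)=\bigvee\nolimits_a\lambda(Tf_a(x),\xi\circ Tg_a).$$
So a cone is determined by its restriction to $\G$. If its values generate $V$, then $V$ is a quotient of $\bigoplus_{C\in\G}TC\ot(TC)^\vee$. Up to isomorphism there is therefore only a set of such cones. In the product of their vertices, the sub-sup-lattice generated by the values of the product cone carries a universal cone. This is $End^\vee(T)$.
\end{para}

\begin{para}\label{tannaka}{\bf Monoidal structure.}
We use the following standard facts; see \cite{JS}, \cite[\S6]{De}, \cite{Sc} and the appendices of \cite{DS1} and \cite{DS2}.

Let $T$ be a fibre functor on a rigid category. If $B=2$, then $End^\vee(T)$ is a Hopf algebra and $\wT$ is strong monoidal. If $B$ is commutative and $\X$ and $T$ are symmetric, then $End^\vee(T)$ is a commutative Hopf algebroid over $B$ and $\wT$ is symmetric strong monoidal. In both cases the product is $[x,\xi][y,\eta]=[x\ot y,\xi\ot\eta]$, and the antipode is induced by duality.

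Conversely, let $L$ be a Hopf algebra with invertible antipode, or a commutative Hopf algebroid. Then $Cmd_d(L)$ is rigid, and symmetric in the second case. The functor $U$ is a fibre functor, and $c(m\ot n,\xi\ot\eta)=c(m,\xi)\,c(n,\eta)$.
\end{para}

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995).

\bibitem[BW]{BW} T. Brzezi\'nski, R. Wisbauer, \emph{Corings and comodules}, London Math. Soc. Lecture Note Series 309 (2003).

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser (1990).

\bibitem[D]{D} E. J. Dubuc, \emph{Localic Galois theory}, Adv. Math. 175 (2003).

\bibitem[DS1]{DS1} E. J. Dubuc, M. Szyld, \emph{A Tannakian context for Galois theory}, Adv. Math. 234 (2013). Numbering as in arXiv:1110.6411.

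\bibitem[DS2]{DS2} E. J. Dubuc, M. Szyld, \emph{Tannaka theory over sup-lattices and descent for topoi}, Theory Appl. Categ. 31 (2016), 852--906. The conjecture is quoted from the preprint version, \emph{Tannaka theory for topos}, arXiv:1510.01775.

\bibitem[JS]{JS} A. Joyal, R. Street, \emph{An introduction to Tannaka duality and quantum groups}, Lecture Notes in Math. 1488 (1991).

\bibitem[JT]{JT} A. Joyal, M. Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. 51, no. 309 (1984).

\bibitem[K]{K} L. Kegel, \emph{A Tannaka type theorem for quantales}, Master's thesis, Leiden University (2023).

\bibitem[La]{La} R. G. Larson, \emph{Coseparable Hopf algebras}, J. Pure Appl. Algebra 3 (1973).

\bibitem[LYZ]{LYZ} J.-H. Lu, M. Yan, Y. Zhu, \emph{On Hopf algebras with positive bases}, J. Algebra 237 (2001), 421--445.

\bibitem[NVV]{NVV} C. N\u ast\u asescu, M. Van den Bergh, F. Van Oystaeyen, \emph{Separable functors applied to graded rings}, J. Algebra 123 (1989).

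\bibitem[P]{P} A. M. Pitts, \emph{Applications of sup-lattice enriched category theory to sheaf theory}, Proc. London Math. Soc. 57 (1988), 433--480.

\bibitem[PR]{PR} M. C. Protin, P. Resende, \emph{Quantales of open groupoids}, J. Noncommut. Geom. 6 (2012).

\bibitem[RW]{RW} R. Rosebrugh, R. J. Wood, \emph{Constructive complete distributivity IV}, Appl. Categ. Structures 2 (1994).

\bibitem[Sc]{Sc} D. Sch\"appi, \emph{The formal theory of Tannaka duality}, Ast\'erisque 357 (2013).

\bibitem[Sz]{Sz} M. Szyld, \emph{Tannaka theory over sup-lattices}, PhD thesis, University of Buenos Aires (2015), arXiv:1507.04772.

\end{thebibliography}

\end{document}
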